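\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{Formation of a Macroscopic Object\\ for Ground States of Stable Interaction Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground states of $N$ particles in $\R^d$, $d\ge2$, interacting through a fixed stable pair potential of Lennard-Jones type. When the range of the attraction is long enough, we prove that their diameter is of order $N^{1/d}$ and we find the order of their surface energy. This answers a question of Blanc and Lewin, who asked for conditions on the potential under which a macroscopic object forms. No knowledge of the microscopic structure is needed. The proof combines a lower bound on the local mass of any group of particles with a bound on the gaps between groups. The result covers $|x|^{-q}-|x|^{-p}$ for $q>d+1$ and $p>d$ close to $d$, and in that case the object is a ball. It does not cover the $12$--$6$ potential in $\R^3$. For that potential we reduce the question to an energy inequality and prove that the diameter is at most $CN^{11/12}$.
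\end{abstract}

\tableofcontents

\section{Introduction and main results}

A droplet or a grain of crystal made of $N$ atoms fills a region of size $N^{1/d}$. This fact underlies the continuum description of matter and the theory of nucleation, and it is seen in computations of atomic clusters. It is natural to ask whether it follows from energy minimisation alone.

We fix $d\ge2$ and $q>d+1$, and consider \emph{interaction potentials}
\[
W(x)=|x|^{-q}-J(|x|),\qquad x\in\R^d\setminus\{0\},
\]
where $J\colon(0,\infty)\to(0,\infty)$ is the attractive part. We also write $J(x)$ for $J(|x|)$. The \emph{energy} of a finite set $X\subset\R^d$ is
\[
E(X)=\frac12\sum_{x,y\in X,\ x\ne y}W(x-y).
\]
We call $E_N$ its infimum over sets of $N$ points, and a set attaining it is a \emph{ground state}. Our first hypothesis says that repulsion dominates at short distances and attraction at long ones.

\begin{hyp}\label{h1}
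$J$ is non-increasing, and $r^qJ(r)$ is non-decreasing, with limit $0$ at $0$ and limit $+\infty$ at $+\infty$.
\end{hyp}

The second makes the attraction integrable at infinity.

\begin{hyp}\label{h2}
There is $p>d$ such that $r^pJ(r)$ is non-increasing for large $r$.
\end{hyp}

Under these hypotheses ground states exist and $W$ is \emph{stable}, that is, $E_N\ge-CN$ (see Section \ref{s:basic}). Since $W$ vanishes at infinity, $E_N$ is subadditive. Hence $e:=\lim E_N/N=\inf E_N/N$ is finite, and the \emph{surface energy}
\[
S(N):=E_N-eN
\]
is non-negative and subadditive. We are interested in the following property.

\begin{defn}[Macroscopic object]
The ground states \emph{form a macroscopic object} if every sequence $(X_N)$ of ground states with $\#X_N=N$ has, after translations, a subsequence along which
\begin{equation}\label{MN}
M_N:=\frac1N\sum_{x\in X_N}\delta_{x/N^{1/d}}
\end{equation}
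converges weakly to a bounded, compactly supported probability density $M$.
\end{defn}

In their review of the crystallisation conjecture, Blanc and Lewin \cite[Section 1.4]{BL} pose the problem of finding conditions on the potential which imply this convergence. They describe it as important and as not having been studied mathematically. Our condition depends on a small number $\delta>0$.

\begin{hyp}\label{h3}
There is $a>0$ such that $a^{q-d}\int_{|x|>a}J(x)\dd x=1$ and $a^qJ(a)\le\delta$.
\end{hyp}

The length $a$ is the spacing at which the total attraction felt by a particle balances the repulsion of its neighbours. The inequality says that no single neighbour provides much of this attraction. The potential is fixed, and $\delta$ does not depend on $N$.

The order of the surface energy is expressed through
\[
\Phi(L):=\int_{|x|>1}J(x)\min\{1,|x|/L\}\dd x,\qquad
\Sigma(N):=N\,\Phi(N^{1/d}).
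\]
Thus $\Sigma(N)$ is of order $N^{1-1/d}$ if $\int_{|x|>1}|x|J<\infty$, and of order $N^{2-p/d}$ if $J(r)=r^{-p}$ with $d<p<d+1$. We can now state the main theorem.

\begin{thm}\label{t:main}
There is $\delta>0$, depending only on $d$ and $q$, with the following property. If $W$ satisfies Hypotheses \ref{h1}--\ref{h3}, then there is $C>0$ such that, for all $N\ge2$ and all ground states $X$ with $N$ particles,
\[
C^{-1}N^{1/d}\le\diam X\le CN^{1/d},\qquad
C^{-1}\Sigma(N)\le S(N)\le C\,\Sigma(N).
\]
The ground states form a macroscopic object. Each limit $M$ satisfies $C^{-1}\chi_\Omega\le M\le C\chi_\Omega$ for some bounded set $\Omega$, which has finite perimeter if $\int_{|x|>1}|x|J<\infty$.
\end{thm}

The theorem applies, for example, to $|x|^{-12}-(\ell^6+|x|^6)^{-1}$ in $\R^3$ for large $\ell$, and then $S(N)$ is of order $N^{2/3}$. It also applies to a range of Lennard-Jones potentials, for which we can identify the shape.

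\begin{cor}\label{c:ball}
There is $p_0\in(d,d+1)$, depending only on $d$ and $q$, such that Theorem \ref{t:main} applies to $W(x)=|x|^{-q}-|x|^{-p}$ for all $d<p<p_0$. In this case $\Omega$ is a ball and $M$ is radially non-increasing about its centre.
\end{cor}

For the diameter, Hypothesis \ref{h3} serves only to bound the surface energy from below:

\begin{thm}\label{t:crit}
Assume Hypotheses \ref{h1} and \ref{h2}. Then $S(N)\le C\,\Sigma(N)$ for all $N$. If moreover
\begin{equation}\label{pos}
\inf_{N\ge1}S(N)/\Sigma(N)>0,
\end{equation}
then all ground states have diameter at most $CN^{1/d}$, and they form a macroscopic object.
\end{thm}

For the classical Lennard-Jones potential we have the following unconditional bound.

\begin{thm}\label{t:LJ}
Let $d=3$ and $W(x)=|x|^{-12}-2|x|^{-6}$. Then every ground state with $N$ particles has diameter at most $CN^{11/12}$.
\end{thm}

\begin{rem}
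We do not compute $\delta$, and Theorem \ref{t:main} does not cover the $12$--$6$ potential in $\R^3$. For that potential Theorem \ref{t:crit} shows that the expected diameter bound $CN^{1/3}$ would follow from $E_N\ge eN+cN^{2/3}$. We have not been able to prove this inequality.
\end{rem}

Our starting point is the argument of Ca\~nizo, Carrillo \& Patacchini \cite{CCP} for continuum energies with \emph{unstable} potentials, adapted to particles in \cite{CP}. They bound the diameter of a minimiser with two estimates. Comparison with mass at infinity forces a definite amount of mass near each point of the support, and attraction excludes wide gaps. For a stable potential the first estimate, applied to one particle, yields only a bounded number of neighbours and hence a diameter of order $N$. We apply it to groups instead. A group of $m$ particles can be replaced by an optimal cluster at infinity. Under \eqref{pos}, which takes the place of instability, this forces a fixed fraction of the group into a cube of side $m^{1/d}$ (Lemma \ref{l:mass}). A ground state is then covered by balls whose radii add up to $CN^{1/d}$, and the gap estimate of \cite{CCP} concludes. The concentration step is close to the nucleation lemma for minimal clusters \cite{Maggi}.

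The difficulty in \eqref{pos} is that $e$ is unknown. Coarse-graining in the manner of Lebowitz \& Penrose \cite{LP} determines it only up to a small error, and that error, multiplied by $N$, swamps the surface energy. We therefore never estimate the energy of the interior of the cluster. We immerse it in a large configuration which almost minimises the energy among those without holes, and use that minimality (Lemma \ref{l:bath}). Working in such a restricted class is an idea from Pirogov--Sinai theory \cite{Zah,LMP}. Corollary \ref{c:ball} also uses reflection positivity \cite{FILS} and polarisation \cite{BS}.

Let us compare these results with earlier work. In dimension one the Lennard-Jones chain was analysed by Gardner \& Radin \cite{GR}. In the plane, the formation of a cluster and its Wulff shape were studied for sticky and short-range potentials in \cite{HR,AFS}, where the local structure is known to be triangular. Related crystallisation theorems are proved in \cite{Theil,FT}, and Wulff shapes on prescribed lattices in $\R^3$ are found in \cite{CKL}. The closest work that avoids crystallisation is that of Kubin \& Ponsiglione \cite{KP}, who obtain round shapes for hard spheres with Riesz attraction. When their tail is integrable, they switch it off below a mesoscopic distance, so that the potential changes with $N$. A bound of order $N^{1/d}$ on the diameter is taken as an assumption in the low-temperature theory of \cite{JKM}. For the $12$--$6$ potential the minimal distance is bounded below \cite{Xue,Blanc}. Upper bounds on the diameter are used in global optimisation (see Lecomte \cite{Lec}, who refines a bound of Kuznetsov and Sahinidis), but all those known to us are of order $N$.

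In Section \ref{s:size} we prove Theorem \ref{t:crit}, then the lower bound on the surface energy, and finally Theorem \ref{t:main}. Section \ref{s:ex} contains the examples and the proofs of Corollary \ref{c:ball} and Theorem \ref{t:LJ}.

\section{Size of ground states}\label{s:size}

The positive constants $c,C$ may change from line to line. Unless otherwise stated they depend only on $W$ and $d$. For disjoint sets $A,A'$ we write
\[
I(A,A')=\sum_{x\in A,\,y\in A'}W(x-y),\qquad F(A)=E(A)-e\,\#A .
\]
Then $F(A\cup A')=F(A)+F(A')+I(A,A')$ and $F(A)\ge S(\#A)\ge0$. We set $S(0)=\Sigma(0)=0$.

Replacing $W$ by $a^qW(a\,\cdot)$ is a change of units, and it changes $\Sigma$ by bounded factors. In this section we therefore assume $J(1)\le1/2$. Hypothesis \ref{h1} gives
\begin{equation}\label{doubling}
J(r')\le J(r)\le(r'/r)^qJ(r')\qquad\text{for }r\le r'.
\end{equation}
In particular $J$ is continuous, and $W(x)\ge\frac12|x|^{-q}$ for $|x|\le1$.

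\subsection{Ground states with a given number of particles}\label{s:basic}

In this subsection and the next we assume Hypotheses \ref{h1} and \ref{h2}. The first part of the following lemma is the gap estimate of \cite{CCP}, and the second is a standard argument (see \cite{Xue,Blanc}).

\begin{lem}\label{l:basic}
Ground states exist for all $N$, and there are $R_0\ge1\ge r_0>0$ such that every ground state $X$ satisfies the following.
\begin{enumerate}[(i)]
\item Consecutive values of any coordinate on $X$ differ by at most $R_0$.
\item Distinct points of $X$ are at distance at least $r_0$. The constant $r_0$ depends only on $d$, $q$ and $\int_{|x|>1}J$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $R_0\ge1$ so that $r^pJ(r)$ is non-increasing and $r^qJ(r)>q$ for $r\ge R_0$. If $R_0\le r<r'$ and $t=r/r'$, then
\[
J(r)-J(r')\ge J(r)(1-t^p)>qr^{-q}(1-t)\ge r^{-q}-r'^{-q}.
\]
So $W$ is strictly increasing in $|x|$ beyond $R_0$. If a configuration has a gap wider than $R_0$ in some coordinate, sliding one side towards the other until the width is $R_0$ strictly lowers the energy. This proves (i). It also allows us to minimise over a bounded region, which gives existence.

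Let $r$ be the minimal distance in $X$, attained at a point $x$, and suppose $r\le1$. Sending $x$ to infinity shows that $\sum_{y\ne x}W(x-y)\le0$. Counting points in dyadic shells and using \eqref{doubling},
\[
\tfrac12r^{-q}\le\sum_{y\in X,\ |x-y|>1}J(x-y)\le C(d,q)\,r^{-d}\int_{|z|>1}J(z)\dd z .
\]
Since $q>d$, this proves (ii).
\end{proof}

We call a set \emph{separated} if its points are at mutual distances at least $r_0$. There is $\bar\rho$ such that a separated set has at most $\bar\rho L^d$ points in any cube of side $L\ge1$. The same count in shells gives, for a separated set $X$, a point $x\in X$ and $L\ge1$,
\begin{equation}\label{sums}
\sum_{y\in X\setminus\{x\}}|W(x-y)|\le C,\qquad
\sum_{y\in X\setminus\{x\}}J(x-y)\min\Big\{1,\frac{|x-y|}L\Big\}\le C\,\Phi(L).
\end{equation}
The first bound implies stability.

\begin{lem}\label{l:phi}
There is $\nu>0$ such that $\Phi(tL)\le Ct^{-\nu}\Phi(L)$ for all $t,L\ge1$. Moreover,
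\begin{equation}\label{sigma}
(n/N)\,\Sigma(N)\le\Sigma(n)\le(n/N)^{1-1/d}\,\Sigma(N)\qquad\text{for }1\le n\le N.
\end{equation}
\end{lem}

\begin{proof}
The function $\Phi(L)$ is non-increasing and $L\Phi(L)$ is non-decreasing. This gives \eqref{sigma}, and it reduces the first claim to the case $L\ge R_0$. In the integral defining $\Phi(tL)$, the region $|x|\le\sqrt tL$ contributes at most $t^{-1/2}\Phi(L)$. By Hypothesis \ref{h2}, the rest contributes at most $t^{d/2}\int_{|x|>L}J(\sqrt t\,x)\dd x\le t^{(d-p)/2}\Phi(L)$.
\end{proof}

\begin{lem}\label{l:cut}
For every finite separated set $A$ and every $L\ge1$ there is a grid of cubes $Q$ of side $L$ such that
\begin{equation}\label{cut}
\sum_QF(A\cap Q)\le F(A)+C\,\#A\,\Phi(L).
\end{equation}
Moreover, $S(N)\le C\,\Sigma(N)$ for all $N$.
\end{lem}

\begin{proof}
A randomly translated grid separates $x$ from $y$ with probability at most $\min\{1,d|x-y|/L\}$. Since $-W\le J$, \eqref{cut} follows from \eqref{sums}.

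We may assume $N\ge\bar\rho$. Apply \eqref{cut} with $L=(N/\bar\rho)^{1/d}$ to a ground state with $N_1$ particles. Each cube holds at most $N$ of them, so
\[
\min_{1\le n\le N}\frac{S(n)}n\le\frac{S(N_1)}{N_1}+C\,\Phi(N^{1/d}).
\]
Let $N_1\to\infty$, take $n$ attaining the minimum, and write $N=kn+N'$ with $0\le N'<n$. Then $N'<N/2$, and subadditivity gives $S(N)\le C\,\Sigma(N)+S(N')$. We iterate this inequality and sum a geometric series using \eqref{sigma}.
\end{proof}

\subsection{Uniform bound on the rescaled diameter}

The next lemma is our substitute for the local mass estimate of \cite{CCP}.

\begin{lem}\label{l:mass}
Assume \eqref{pos}. There is $\theta\in(0,1/2]$ with the following property. Let $X$ be a ground state and $D$ a non-empty closed set. Suppose that $m:=\#(X\setminus D)\ge1$, and put $L=m^{1/d}$. Then there is a cube $Q$ of side $L$ such that at least $\theta m$ points of $X\setminus D$ lie in $Q$ or within distance $L$ of $D$.
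\end{lem}

\begin{proof}
For $0<t<L$ let $A_t=\{x\in X:\dist(x,D)>t\}$. Given $x\in X\setminus D$ and $y\in X$, the set of $t$ for which $x\in A_t$ and $y\notin A_t$ has measure at most $\min\{L,|x-y|\}$. By \eqref{sums} we can choose $t$ so that $A=A_t$ satisfies $-I(A,X\setminus A)\le C\,\Sigma(m)$. If $\#A\le m/2$ there is nothing more to prove, so suppose $\#A>m/2$.

Replacing $A$ by a distant ground state with $\#A$ particles cannot lower the energy. Hence $F(A)+I(A,X\setminus A)\le S(\#A)$, and Lemma \ref{l:cut} gives $F(A)\le C\,\Sigma(m)$. Take a grid as in \eqref{cut}, and let $n$ be the largest of the numbers $\#(A\cap Q)$. By \eqref{pos},
\[
\frac m2\,\Phi(n^{1/d})\le\sum_Q\Sigma\big(\#(A\cap Q)\big)
\le C\sum_QF(A\cap Q)\le Cm\,\Phi(m^{1/d}).
\]
By Lemma \ref{l:phi} the right-hand side is at most $Cm(n/m)^{\nu/d}\Phi(n^{1/d})$. Therefore $n\ge cm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
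The upper bound on $S$ is in Lemma \ref{l:cut}. Assume \eqref{pos} and let $X$ be a ground state with $N$ particles. We construct sets $D_k$, each a union of $k+1$ closed balls, starting with a single point $D_0$. If $m_k:=\#(X\setminus D_k)\ge1$, we increase all radii by $m_k^{1/d}$ and add a ball of radius $d\,m_k^{1/d}$ containing the cube of Lemma \ref{l:mass}. This defines $D_{k+1}$.

Since $m_k\le(1-\theta)^kN$, the construction stops after $k_*\le C(1+\log N)$ steps. At that point $X$ is covered by $k_*+1$ balls whose radii add up to at most
\[
\sum_{k\ge0}(k+1+d)(1-\theta)^{k/d}N^{1/d}\le CN^{1/d}.
\]
Project onto a coordinate axis. Between the extreme points of $X$, the projected balls leave at most $k_*$ intervals uncovered, each of length at most $R_0$ by Lemma \ref{l:basic}(i). Hence $\diam X\le CN^{1/d}$.

After translation the measures \eqref{MN} are thus supported in a fixed ball, and so have a convergent subsequence. By separation every limit has density at most $\bar\rho$.
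\end{proof}

\subsection{Positivity of the surface energy}\label{s:pos}

We now assume Hypothesis \ref{h3} as well, and choose units so that $a=1$:
\[
\int_{|x|>1}J=1,\qquad J(1)\le\delta\le\tfrac12 .
\]
In this subsection $c$ and $C$ depend \emph{only on $d$ and $q$}. Note that this is now true of $r_0$, $\bar\rho$ and the constants in \eqref{sums}.

We use the following theorem of Hardin \& Saff \cite{HS}, valid for $q>d$. There are $\kappa,c_1>0$ such that the minimum of $\frac12\sum_{x\ne y}|x-y|^{-q}$ over sets of $n$ points in $[0,1]^d$ equals $(\kappa+o(1))n^{1+q/d}$ as $n\to\infty$, and the points of a minimiser are at mutual distances at least $c_1n^{-1/d}$.

The strictly convex function $\kappa u^{q/d}-u/2$ has its minimum $e_0<0$ at a point $\rho_0>0$. We decrease $r_0$ so that $r_0\le\frac12c_1\rho_0^{-1/d}$, and increase $\bar\rho$ accordingly, with $\bar\rho\ge\rho_0$. For $u,v\in[0,\bar\rho]$ let
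\[
w(u)=\kappa u^{1+q/d}-\tfrac12u^2-e_0u,\qquad G(u,v)=2w(u)+2w(v)+(u-v)^2 .
\]
Then $w(u)\ge cu(u-\rho_0)^2$. We first show that $G$ decreases when low densities are raised in a suitable way.

\begin{lem}\label{l:theta}
There are $\frac78\rho_0<\tau<\tau'<\rho_0$, with $\tau'/\rho_0$ rational, such that the function
\[
\Theta(u)=\begin{cases}
\rho_0&\text{if }u<\rho_0/2,\\
\tau'&\text{if }\rho_0/2\le u<\tau,\\
u&\text{if }u\ge\tau
\end{cases}
\]
satisfies, for $0\le v\le u\le\bar\rho$,
\[
G(u,v)-G(\Theta(u),\Theta(v))\ge c\big(u\chi_{\{u<\tau\}}+v\chi_{\{v<\tau\}}+\chi_{\{v<\rho_0/2\le u\}}\big).
\]
\end{lem}

\begin{proof}
Let $c_2>0$ be the minimum of $G$ over $v\le\rho_0/2\le u$. Take $\tau$ so close to $\rho_0$ that $w'<0$ on $[\tau,\rho_0)$, $w\ge w(\tau)$ on $[\rho_0/2,\tau]$, and $G(\tau,\rho_0)\le c_2/2$. Then take $\tau'=\tau+\epsilon$ with $\epsilon$ so small that $w(\tau)-w(\tau')\ge\epsilon^2$. Note that $w\circ\Theta\le w$. There are five cases for the difference on the left.
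\begin{itemize}
\item If $v\ge\tau$, both sides vanish.
\item If $\rho_0/2\le v<\tau$, then $|\Theta(u)-\Theta(v)|\le\max\{u-v,\epsilon\}$, so the difference is at least $2\epsilon^2-\epsilon^2$.
\item If $u<\rho_0/2$, it is at least $2w(u)+2w(v)\ge c(u+v)$.
\item If $v<\rho_0/2\le u<\tau$, it is at least $c_2-G(\tau',\rho_0)\ge c_2/2$.
\item If $v<\rho_0/2$ and $u\ge\tau$, it is at least $(\rho_0-v)(2u-v-\rho_0)\ge\rho_0^2/8$.\qedhere
\end{itemize}
\end{proof}

Given $\lambda>2$ we divide space into \emph{cells} $Q_i=\lambda(i+[0,1)^d)$, $i\in\Z^d$. The \emph{density} of a configuration in a cell is its number of points there divided by $\lambda^d$. Given also $\eta\in(0,1)$, we put $j_0=\omega_0=0$ and, for $k\ne0$,
\[
j_k=\zeta^{-1}\lambda^dJ(\lambda k),\qquad \omega_k=\eta\,(j_k+|k|^{-q}),
\]
where $\zeta$ is chosen so that $\sum_kj_k=1$. Note that $\sum_k\omega_k\le C\eta$.

\begin{lem}\label{l:cells}
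For every $\eta\in(0,1)$ there are $\lambda\ge1/\eta$ and $\delta>0$, depending only on $\eta,d,q$, such that $\zeta\le2$ and the following hold.
\begin{enumerate}[(i)]
\item A separated set $A\subset Q_i$ of density $u$ has $\lambda^{-d}E(A)\ge\kappa u^{1+q/d}-\eta u$.
\item For $u\in\{\tau',\rho_0\}$ there is a separated set $A\subset Q_i$ of density $u$, at distance at least $1$ from $\partial Q_i$, with $\lambda^{-d}E(A)\le\kappa u^{1+q/d}+\eta$. We call it the \emph{standard filling} of density $u$.
\item If $i\ne l$, the sets $A\subset Q_i$ and $A'\subset Q_l$ have densities $u$ and $v$, and $A\cup A'$ is separated, then
\[
-(j_{i-l}+\omega_{i-l})uv\le\lambda^{-d}I(A,A')\le-j_{i-l}uv+\omega_{i-l}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We choose a large number $K$, then a large $\lambda$ such that $\tau'\lambda^d$ and $\rho_0\lambda^d$ are integers, and finally a small $\delta$. By \eqref{doubling}, $J\le\delta r_0^{-q}$ on $[r_0,\infty)$.

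In (i) the attraction changes $\lambda^{-d}E(A)$ by at most $C\delta\lambda^du\le\eta u/2$. The repulsion contributes at least $\kappa u^{1+q/d}-\eta u/2$. Indeed, this follows from the Hardin--Saff theorem if $\#A$ exceeds some $n_0(\eta)$, and otherwise this quantity is non-positive for large $\lambda$. For (ii) we take a minimiser of the repulsion in the concentric cube of side $\lambda-2$.

For (iii) let $k=i-l$. If $|k|>K$, then \eqref{doubling} shows that $J(x-y)=(1+O(1/K))J(\lambda k)$ for $x\in Q_i$ and $y\in Q_l$. Likewise $\lambda^dJ(\lambda k)=(1+O(1/K))\int_{Q_k}J$, so that
\[
\zeta=1+O(1/K)+O(\delta K^d\lambda^d).
\]
If $0<|k|\le K$, both $\lambda^dJ(x-y)$ and $j_k$ are at most $C\delta\lambda^d$ for $x\in A$, $y\in A'$. In both cases our choices ensure that
\[
|\lambda^dJ(x-y)-j_k|\le\frac{\omega_k}{2(1+\bar\rho^2)}\qquad\text{for }x\in A,\ y\in A'.
\]
The repulsion between $A$ and $A'$ is non-negative. It is at most $C\lambda^{2d-q}|k|^{-q}$ if the cells do not touch, and at most $C\sum_{x\in A}(1+\dist(x,\partial Q_i))^{d-q}\le C\lambda^{d-1}$ if they do. Since $q>d+1$, it is at most $C\lambda^{d-1}|k|^{-q}\le\lambda^d\omega_k/2$ in both cases.
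\end{proof}

From now on $\lambda$ and $\delta$ are as in Lemma \ref{l:cells}. For $\rho\colon\Z^d\to[0,\bar\rho]$ define
\[
\cF(\rho)=\frac14\sum_{i,l}j_{i-l}\,G(\rho_i,\rho_l)\ \ge\ \sum_iw(\rho_i).
\]
If $\rho$ has finite support, then
\begin{equation}\label{expand}
\cF(\rho)=\sum_i\big(\kappa\rho_i^{1+q/d}-e_0\rho_i\big)-\frac12\sum_{i,l}j_{i-l}\rho_i\rho_l .
\end{equation}
By Lemma \ref{l:cells}, a finite separated set $X$ with densities $\rho$ therefore satisfies
\begin{equation}\label{crude}
E(X)-e_0\#X\ge\lambda^d\cF(\rho)-C\eta\,\#X.
\end{equation}
On the other hand, the standard filling of density $\rho_0$ in a block of $n^d$ cells has energy per particle at most $e_0+C\eta+o(1)$ as $n\to\infty$. Hence
\begin{equation}\label{e}
|e-e_0|\le C\eta .
\end{equation}

For a finite set $B\subset\Z^d$ and $R\geq 1$ let
\begin{gather*}
P_B(k)=\#\{i\in B:i+k\notin B\},\qquad P_B^*(R)=\max_{|k|_\infty\le R}P_B(k),\\
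\Per B=\sum_kj_kP_B(k)=\sum_{i\in B,\,l\notin B}j_{i-l}.
\end{gather*}

\begin{lem}\label{l:per}
We have $P_B(k)\le C|k|\Per B$, and hence $\sum_{i\in B,\,l\notin B}\omega_{i-l}\le C\eta\Per B$. Moreover, with $c_\lambda>0$ depending also on $\lambda$,
\[
\Per B\ge c_\lambda\Phi(R)P_B^*(R)\quad\text{for all }R\ge1,\qquad
\Per B\ge c_\lambda\Sigma(\#B).
\]
\end{lem}

\begin{proof}
The function $P=P_B$ is even and subadditive, since $2P(k)$ is the cardinality of the symmetric difference of $B$ and $B-k$. Let $v\in\Z^d$ be a unit vector. For $k\ne0,-v$ we have $P(v)\le P(k)+P(k+v)$ and, by \eqref{doubling}, $j_k\le2^qj_{k+v}$. These $k$ have total weight $1-j_v\ge1/2$, so $P(v)\le2(1+2^q)\Per B$. Subadditivity gives the first claim, and $q>d+1$ gives the second.

Let $r\in\{1,2,4,\dots\}$. We sum $P(k)\le P(k')+P(k+k')$ over $2r\le|k'|_\infty\le3r$, and then use subadditivity again:
\[
2\sum_{r\le|k'|_\infty\le4r}P(k')\ge r^dP_B^*(r)\ge\tfrac12r^d\min\{1,r/R\}P_B^*(R).
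\]
On this shell $j_{k'}\ge c_\lambda J(r)$, and each $k'$ lies in at most three shells. Summing over $r$ gives the third claim. Finally let $b=\#B\ge1$. We have $\sum_k(b-P(k))=b^2$, and at least $2b$ vectors satisfy $|k|_\infty\le b^{1/d}$. Hence $P_B^*(b^{1/d})\ge b/2$, which gives the last claim.
\end{proof}

The error in \eqref{crude} is proportional to the volume. In the next lemma, which is the main step, it is proportional to the perimeter.

\begin{lem}\label{l:bath}
Let $\eta$ be small enough, depending on $d$ and $q$. Let $B\subset\Z^d$ be finite, and let $X'\subset\bigcup_{i\in B}Q_i$ be a separated set whose densities satisfy $\rho_i'\ge\rho_0/2$ for $i\in B$. Then
\begin{equation}\label{bath}
\lambda^{-d}F(X')\ge\sum_{i\in B,\,l\notin B}j_{i-l}\big(\rho_0\rho_i'-\tfrac12\rho_0^2\big)-C\sqrt\eta\,\Per B .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $B$ is not empty.

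\medskip
\underline{Step 1: trimming.} Delete the points of $X'$ within distance $1$ of a cell $Q_l$ with $l\notin B$. By Lemma \ref{l:per} at most $C\Per B$ cells are affected, and each loses at most $C\lambda^{d-1}$ points. By \eqref{sums} and $\lambda\ge1/\eta$, both sides of \eqref{bath} change by at most $C\eta\Per B$. So it is enough to prove \eqref{bath} for the trimmed set, which we still call $X'$. Its densities on $B$ are at least $\rho_0/4$.

\medskip
\underline{Step 2: the surrounding configuration.} Let $\Lambda=\{1,\dots,n\}^d$. Let $\mathcal C_n$ be the class of separated subsets of $\bigcup_{i\in\Lambda}Q_i$ with density at least $\rho_0/4$ in each of these cells. Take $Y\in\mathcal C_n$ with $F(Y)\le\inf_{\mathcal C_n}F+1/n$, and call its densities $\beta_i$. Comparison with the standard filling, together with \eqref{e}, gives $0\le F(Y)\le C\eta\lambda^dn^d$ for large $n$. Since $w(u)\ge c(u-\rho_0)^2$ for $u\ge\rho_0/4$, it follows from \eqref{crude} and \eqref{e} that
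\begin{equation}\label{beta}
\sum_{i\in\Lambda}(\beta_i-\rho_0)^2\le C\eta\,n^d.
\end{equation}
For $y\in Y$ put $h(y)=\frac12\sum_{y'\in Y\setminus\{y\}}W(y-y')-e$. Then $|h|\le C$ and $\sum_{y\in Y}h(y)=F(Y)\ge0$.

\medskip
\underline{Step 3: immersion.} Let $\Lambda'=\{z\in\Z^d:B+z\subset\Lambda\}$. For $z\in\Lambda'$ let $Y_z$ be the part of $Y$ in the cells indexed by $B+z$. The set $(X'+\lambda z)\cup(Y\setminus Y_z)$ belongs to $\mathcal C_n$, so
\[
F(X')+I(X'+\lambda z,Y\setminus Y_z)+\tfrac1n\ge F(Y_z)+I(Y_z,Y\setminus Y_z).
\]
The right-hand side equals $\sum_{y\in Y_z}h(y)+\frac12I(Y_z,Y\setminus Y_z)$. By Lemmas \ref{l:cells}(iii) and \ref{l:per},
\begin{align*}
\lambda^{-d}\big(F(X')+\tfrac1n\big)\ge{}&\lambda^{-d}\sum_{y\in Y_z}h(y)-C\eta\Per B\\
&+\sum_{i\in B,\,l\notin B}j_{i-l}\big(\rho_i'\beta_{l+z}-\tfrac12\beta_{i+z}\beta_{l+z}\big).
\end{align*}
We average over $z\in\Lambda'$ and let $n\to\infty$. For each fixed $l\in\Z^d$ the sets $\Lambda'+l$ and $\Lambda$ differ by $o(n^d)$ points. So the average of $\sum_{y\in Y_z}h(y)$ is $\#B\,F(Y)/n^d+o(1)\ge o(1)$. By \eqref{beta}, the average of $|\beta_{l+z}-\rho_0|$ is at most $C\sqrt\eta+o(1)$. Since the densities are bounded and $\Per B<\infty$, we may pass to the limit in the last sum term by term. This gives \eqref{bath}.
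\end{proof}

\begin{lem}\label{l:surface}
Let $\eta$ be small enough, depending on $d$ and $q$. Let $X$ be a finite separated set with densities $\rho$, and let $B=\{i:\rho_i\ge\rho_0/2\}$. Then
\[
F(X)\ge c\lambda^d\Big(\Per B+\sum_{i\notin B}\rho_i\Big).
\]
\end{lem}

\begin{proof}
Put $\mu=\sum_{\rho_i<\tau}\rho_i$. We build $X'$ from $X$ cell by cell. Cells with $\rho_i\ge\tau$ are kept, cells with $\rho_0/2\le\rho_i<\tau$ receive the standard filling of density $\tau'$ instead of their points, and the other cells are emptied. The set $X'$ is separated; call its densities $\rho'$.

In $F(X)-F(X')$ all terms involving only kept cells cancel exactly. We estimate the remaining terms of $F(X)$ from below, and those of $F(X')$ from above, by Lemma \ref{l:cells}. At most $2\mu/\rho_0$ cells were refilled, so \eqref{expand} and \eqref{e} give
\[
\lambda^{-d}\big(F(X)-F(X')\big)\ge\cF(\rho)-\cF(\rho')-C\eta\mu .
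\]
The sequence $\Theta(\rho)$ equals $\rho'$ on $B$. Outside $B$ it equals $\rho_0$, whereas $\rho'$ vanishes. Hence the sum in \eqref{bath} is exactly $\cF(\rho')-\cF(\Theta(\rho))$. Adding \eqref{bath}, we get
\[
\lambda^{-d}F(X)\ge\cF(\rho)-\cF(\Theta(\rho))-C\sqrt\eta\,(\mu+\Per B).
\]
Multiplying the inequality of Lemma \ref{l:theta} by $j_{i-l}$ and summing over all pairs gives $\cF(\rho)-\cF(\Theta(\rho))\ge c(\mu+\Per B)$. As $c$ and $C$ do not depend on $\eta$, the lemma follows.
\end{proof}

\subsection{The macroscopic limit}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\eta$ as in Lemma \ref{l:surface}. This determines $\lambda$ and $\delta$ in terms of $d$ and $q$. Constants may now depend on $W$ again.

Let $X_N$ be a ground state and $B_N$ the set given by Lemma \ref{l:surface}. If at least $N/2$ particles lie outside the cells of $B_N$, then $S(N)\ge cN\ge c\,\Sigma(N)$. Otherwise $\#B_N\ge cN$, and Lemma \ref{l:per} and \eqref{sigma} give $S(N)\ge c\Per B_N\ge c\,\Sigma(N)$. So \eqref{pos} holds and Theorem \ref{t:crit} applies. The lower bound on the diameter follows from separation.

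It remains to describe a limit $M$. The sets $\Omega_N=N^{-1/d}\bigcup_{i\in B_N}Q_i$ lie in a fixed ball, and $\Per B_N\le C\,\Sigma(N)$. By Lemmas \ref{l:per} and \ref{l:phi},
\[
P^*_{B_N}(R)\le CN\,\Phi(N^{1/d})/\Phi(R)\le CN(RN^{-1/d})^\nu\qquad\text{for }1\le R\le N^{1/d}.
\]
Hence $\|\chi_{\Omega_N}-\chi_{\Omega_N}(\cdot+z)\|_{L^1}\le C(|z|+N^{-1/d})^\nu$ for all $z\in\R^d$. By the Kolmogorov--Riesz theorem, $\chi_{\Omega_N}\to\chi_\Omega$ in $L^1$ along a subsequence. By Lemma \ref{l:surface} only $O(\Sigma(N))=o(N)$ particles lie outside the cells of $B_N$, so $\frac12\rho_0\chi_\Omega\le M\le\bar\rho\chi_\Omega$. If $\int_{|x|>1}|x|J<\infty$, then $\Phi(R)$ is of order $1/R$. We can then take $\nu=1$, and $\Omega$ has finite perimeter.
\end{proof}

\section{Examples, limit shapes and the 12--6 potential}\label{s:ex}

\subsection{Examples of potentials}

\begin{prop}\label{p:ex}
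Let $d<p<q$ and $\delta>0$. The following potentials satisfy Hypotheses \ref{h1}--\ref{h3}:
\begin{enumerate}[(i)]
\item \emph{(Lennard-Jones potential)} $|x|^{-q}-|x|^{-p}$, if $p\le d+\delta|\mathbb S^{d-1}|$;
\item \emph{(Damped attraction)} $|x|^{-q}-(\ell^p+|x|^p)^{-1}$, if $\ell$ is large enough.
\end{enumerate}
\end{prop}

\begin{proof}
Hypothesis \ref{h1} is clear, and Hypothesis \ref{h2} holds with any exponent in $(d,p)$. In case (i) the equation for $a$ reads $a^{q-p}=(p-d)/|\mathbb S^{d-1}|$, and $a^qJ(a)=a^{q-p}$.

In case (ii) let $b=\int_{|x|>1}(1+|x|^p)^{-1}\dd x$, and fix $\epsilon\in(0,1)$ with $\epsilon^d\le b\delta$. The function $a^{q-d}\int_{|x|>a}J$ tends to $0$ as $a\to0$, and is at least $b\,\epsilon^{q-d}\ell^{q-p}$ at $a=\epsilon\ell$. For large $\ell$ it therefore equals $1$ at some $a\le\epsilon\ell$. There
\[
a^qJ(a)=\frac{a^dJ(a)}{\int_{|x|>a}J}\le\frac{a^d\ell^{-p}}{b\,\ell^{d-p}}\le\delta.\qedhere
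\]
\end{proof}

\subsection{Roundness of the limit}

Corollary \ref{c:ball} follows from Theorem \ref{t:main}, Proposition \ref{p:ex} and the next result.

\begin{prop}
Let $W(x)=|x|^{-q}-|x|^{-p}$ with $s:=p-d\in(0,1)$. Suppose that, along a subsequence, $X_N\subset B(0,CN^{1/d})$ are ground states and $M_N$ converges weakly to $M$. Then $M$ is radially non-increasing about its barycentre.
\end{prop}

\begin{proof}
Put $\alpha=1-s/d$, so that $S(N)\le CN^\alpha$. We use grids of cubes $Q$ of side $2^{-n}$, and write $\Pi_nf$ for the function obtained by averaging $f$ over each cube.

We start with two observations. First, for a fixed grid, let $X_N'$ be $X_N$ without the $O(N^{1-1/d})$ points within distance $1$ of the walls of the cubes $N^{1/d}Q$. By \eqref{sums}, this changes $E$ and $F$ by $o(N^\alpha)$.

Second, let $D$ be a finite union of cubes. Let $A_N\subset N^{1/d}D$ and $A_N'\subset N^{1/d}D^c$ have separated union, and suppose that the associated measures \eqref{MN} converge vaguely to densities $f$ and $g$. Then
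\begin{equation}\label{cross}
N^{-\alpha}I(A_N,A_N')\to-\iint_{D\times D^c}\frac{f(x)g(y)}{|x-y|^p}\dd x\dd y .
\end{equation}
Indeed, at most $Cr^d\min\{N,rN^{1-1/d}\}$ pairs are at a distance between $r$ and $2r$. So the repulsion is $O(N^{1-1/d})$, and the pairs whose distance lies outside $[\epsilon N^{1/d},N^{1/d}/\epsilon]$ contribute at most $C(\epsilon^{1-s}+\epsilon^s)N^\alpha$ to the attraction.

\medskip
\underline{Step 1: $M\in H^{s/2}(\R^d)$.} Let $A_Q=X_N'\cap N^{1/d}Q$. Extend it to a periodic set $\tilde A_Q$ by repeated reflection in the walls, and extend $M|_Q$ to a function $\tilde M_Q$ in the same way. Applying $F\ge0$ to larger and larger blocks of $\tilde A_Q$ gives $F(A_Q)+\frac12I(A_Q,\tilde A_Q\setminus A_Q)\ge0$. Therefore
\[
2F(X_N')\ge\sum_Q\big(I(A_Q,X_N'\setminus A_Q)-I(A_Q,\tilde A_Q\setminus A_Q)\big).
\]
By \eqref{cross}, with $C$ independent of $n$,
\begin{equation}\label{chess}
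\sum_Q\iint_{Q\times Q^c}\frac{M(x)\big(\tilde M_Q(y)-M(y)\big)}{|x-y|^p}\dd x\dd y\le C.
\end{equation}
Let $K_t$ be the kernel of $(t-\Delta)^{-1}$. By scaling, $|x|^{-p}=c\int_0^\infty t^{s/2}K_t(x)\dd t$. So the left-hand side of \eqref{chess} is $c\int_0^\infty t^{s/2}g_n(t)\dd t$, where
\[
g_n(t)=\sum_Q\int_QM\,(K_t*\tilde M_Q)-\int M\,(K_t*M).
\]
The function $K_t*\tilde M_Q$ solves $(t-\Delta)\phi=M$ in $Q$ with Neumann conditions, so
\[
\int_QM\,(K_t*\tilde M_Q)=\max_{\phi\in H^1(Q)}\int_Q\big(2M\phi-|\nabla\phi|^2-t\phi^2\big).
\]
The choice $\phi=K_t*M$ shows that $g_n\ge0$. Constant functions $\phi$ show that $g_n(t)\ge t^{-1}\|\Pi_nM\|_2^2-\int M(K_t*M)$. By Fatou's lemma and Plancherel's theorem,
\[
\int_{\R^d}\int_0^\infty t^{s/2}\Big(\frac1t-\frac1{t+|\xi|^2}\Big)\dd t\;|\hat M(\xi)|^2\dd\xi<\infty .
\]
The inner integral is a constant multiple of $|\xi|^s$, so $M\in H^{s/2}$.

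\medskip
\underline{Step 2: polarisation.} Let $H$ be a half-space and $x\mapsto x^*$ the reflection in $\partial H$. We use nested grids having $\partial H$ as a wall. Put $u(x)=M(x)-M(x^*)$, and let $D$ be the union of the cubes in $H$ on which $\Pi_nu<0$. Let $T$ be the reflection on $D\cup D^*$ and the identity elsewhere.

Write $[f]^2=\iint|f(x)-f(y)|^2|x-y|^{-p}\dd x\dd y$. Expanding the squares gives
\begin{align}
[M\circ T]^2-[M]^2&=4\iint_{(D\cup D^*)\times(D\cup D^*)^c}\frac{u(x)M(y)}{|x-y|^p}\dd x\dd y\notag\\
&=4\iint_{D\times(H\setminus D)}k(x,y)u(x)u(y)\dd x\dd y,\label{pol}
\end{align}
where $k(x,y)=|x-y|^{-p}-|x^*-y|^{-p}>0$. Applying the rescaled map $T$ to $X_N'$ changes only the interaction between the moved points and the others. By minimality it cannot lower the energy by more than $o(N^\alpha)$. By \eqref{cross} and \eqref{pol}, this means that $[M\circ T]\ge[M]$.

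Since $0<s/2<1/2$, the squared norm of $f$ in $H^{s/2}(\R^d)$ is equivalent to
\[
\|\Pi_0f\|_2^2+\sum_{m\ge0}2^{ms}\|\Pi_{m+1}f-\Pi_mf\|_2^2
\]
(see \cite[Chapter 2]{Tri}). This expression takes the same value on $M-\Pi_nM$ and on $(M-\Pi_nM)\circ T$, and that value tends to $0$ as $n\to\infty$. Hence $[\Pi_nM]\to[M]$ and $[(\Pi_nM)\circ T]\ge[M]-o(1)$. The identity \eqref{pol} for $\Pi_nM$ then shows that
\[
\iint_{H\times H}k(x,y)\,(\Pi_nu)_-(x)\,(\Pi_nu)_+(y)\dd x\dd y\to0,
\]
where $v_\pm=\max\{\pm v,0\}$. By Fatou's lemma, $u$ does not change sign on $H$.

\medskip
\underline{Step 3: conclusion.} The integral $\int_H\dist(x,\partial H)u(x)\dd x$ is the signed distance from the barycentre of $M$ to $\partial H$. So $M(x)\ge M(x^*)$ almost everywhere on $H$ whenever $\overline H$ contains the barycentre. This property survives convolution with a Gaussian, after which it holds everywhere. Taking for $\partial H$ the bisector of two points shows that each such convolution is radially non-increasing. Hence so is $M$.
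\end{proof}

\subsection{The 12--6 potential in three dimensions}

The idea behind Theorem \ref{t:LJ} is that a long thin cluster is cheap to cut and cheap to deform. We cut out pieces and throw them together at random. Overlaps are much rarer than near misses, and a small deformation turns each near miss into a bond.

\begin{proof}[Proof of Theorem \ref{t:LJ}]
Here $W\le0$ for $|x|\ge1$, and $W=-1$ for $|x|=1$. Let $X$ be a ground state with $N\ge2$ particles and diameter $L$. It is separated by Lemma \ref{l:basic}.

\medskip
\underline{Step 1: connectedness and elasticity.} We have $\Delta W=132|x|^{-14}-60|x|^{-8}<0$ for $|x|\ge2$. If $X$ split into two parts at distance greater than $2$, the energy would have negative Laplacian with respect to translations of one part, which is impossible at a minimum. So two points of $X$ at distance $L$ are joined by a polygonal path $\gamma$ with vertices in $X$ and edges of length at most $2$. In particular $L\le2N$.

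Let $u\colon\R^3\to\R^3$ be $\epsilon$-Lipschitz with $\epsilon\le1/2$. Since $X$ is a critical point and $|D^2W(x)|\le C|x|^{-8}$ for $|x|\ge r_0/2$, Taylor's formula gives
\begin{equation}\label{elastic}
E\big((\mathrm{id}+u)X\big)-E(X)\le C\sum_{x\ne y}\frac{|u(x)-u(y)|^2}{|x-y|^8}\le C\epsilon^2\,\#\{x\in X:u(x)\ne0\}.
\end{equation}

\medskip
\underline{Step 2: pieces and windows.} Let $b=\lceil N/L\rceil\le3N/L$. For a large integer $K$, on which $c$ and $C$ will not depend, put
\[
t=Kb^2,\qquad \lambda=K^3b^5,\qquad \ell=K^4b^6,\qquad k=K^4b^5 .
\]
We show that $L<16k\ell$ if $K$ is a large enough absolute constant. This gives $L\le16K^8(3N/L)^{11}$, which is the theorem. So suppose $L\ge16k\ell$.

Choose points of $\gamma$ at distances $0,4\ell,8\ell,\dots$ from its origin. This gives more than $L/(4\ell)$ disjoint open balls of radius $2\ell$. Fewer than $L/(8\ell)$ of them contain more than $8b\ell$ particles. Let $z_1,\dots,z_{2k}$ be the centres of $2k$ of the others. By averaging over the radius, as in Lemma \ref{l:mass}, there are $\ell_j\in[\ell,2\ell]$ such that the \emph{pieces} $A_j=X\cap B(z_j,\ell_j)$ satisfy
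\begin{equation}\label{piece}
\sum_{x\in A_j,\ y\in X\setminus A_j}|x-y|^{-6}\le Cb .
\end{equation}

For $i\le k$ choose a subpath $\gamma_i\subset B(z_i,\ell)$ of $\gamma$ whose ends are vertices at least $\ell/2$ apart. For $j>k$ consider the open balls of radius $2\lambda$ about points of $\gamma$ at distances $0,4\lambda,8\lambda,\dots\le\ell/2$ from $z_j$. They are disjoint, and at least $\ell/(16\lambda)=Kb/16$ of them contain at most $128b\lambda$ particles. We call these balls \emph{windows}. For each window $U$ let $U'$ be the concentric ball of radius $\lambda$. Choose a subpath $\gamma_U\subset U'$ whose ends are vertices at least $\lambda/2$ apart, and a $(1/\lambda)$-Lipschitz function $\psi_U$ equal to $1$ on $U'$ and to $0$ outside $U$.

\medskip
\underline{Step 3: random assembly.} Let $g_j(x)=O_j(x-z_j)+\xi_j$. Here $O_j$ is a uniform rotation, and $\xi_j$ is uniform in $B(0,4\ell)$ for $j\le k$ and in $B(0,\ell)$ for $j>k$. All these variables are independent. Starting from $Z_0=\emptyset$, we obtain $Z_j$ from $Z_{j-1}$ as follows.

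First we \emph{discard} each $x\in A_j$ with $\dist(g_j(x),Z_{j-1})\le1$. Next, if $j>k$, a window $U$ of $A_j$ is \emph{used} when it contains no discarded particle and $\dist(g_j(X\cap U'),Z_{j-1})\le2t$. By continuity there is then a vector $v_U$ with $|v_U|\le2t$ such that
\[
\dist\big(g_j((\mathrm{id}+\psi_Uv_U)(X\cap U)),\,Z_{j-1}\big)=1.
\]
We apply these displacements in the used windows, move the undiscarded particles of $A_j$ by $g_j$, and add them to $Z_{j-1}$. Finally, the discarded particles are sent to infinity one by one, and $X\setminus\bigcup_jA_j$ is sent to infinity as a whole.

Let $n_d$ be the number of discarded particles and $n_u$ the number of used windows. The displacement $\sum_U\psi_Uv_U$ is $(2t/\lambda)$-Lipschitz. By \eqref{elastic} it costs at most $Cn_ubt^2/\lambda=Cn_u/K\le n_u/2$. It changes distances by at most a factor $2$, so separating the pieces costs at most $Ckb$ by \eqref{piece}, and each discarded particle costs at most $C$. In $Z_{2k}$, particles from different pieces are at distance at least $1$, and each used window provides a pair at distance exactly $1$. Since $X$ is a ground state,
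\begin{equation}\label{balance}
n_u\le C(kb+n_d).
\end{equation}

\medskip
\underline{Step 4: expectations.} Given $Z_{j-1}$, which has at most $16kb\ell$ points, each $g_j(x)$ has probability density at most $C\ell^{-3}$. Hence
\[
\mathbb E\,n_d\le C(kb\ell)^2\ell^{-3}=Ckb .
\]

Fix a window $U$ of $A_j$ and an index $i\le k$, and condition on $g_j$ and $O_i$. Let $v$ and $v'$ be the end-to-end vectors of the paths $\Gamma=g_j(\gamma_U)$ and $\Gamma'=O_i(\gamma_i-z_i)$. Almost surely they span a plane $P$; let $\pi$ be the orthogonal projection onto it. Parametrise both paths by $[0,1]$. The map $(r,r')\mapsto\pi(\Gamma(r)-\Gamma'(r'))$ induces a map from $\R^2/\Z^2$ to the torus $P/(\Z v+\Z v')$. This map is homotopic to a linear isomorphism, so it is onto. Thus $\pi(\Gamma-\Gamma')$ has area at least $|v\times v'|$.

It follows that the $t$-neighbourhood of $\Gamma-\Gamma'$, which lies in $B(0,4\ell)$, has volume at least $2t|v\times v'|$. Averaging over $O_i$,
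\[
\mathbb P\big(\dist(g_j(\gamma_U),g_i(\gamma_i))\le t\ \big|\ g_j\big)\ge c\,t\lambda\ell/\ell^3=c/k .
\]
Given $g_j$, these $k$ events are independent, so with probability at least $c$ one of them occurs. Every point of a path is within distance $1$ of a vertex, and every point of $g_i(A_i)$ is within distance $1$ of $Z_k$. In that event we therefore have $\dist(g_j(X\cap U'),Z_{j-1})\le t+3\le2t$, and $U$ is used unless it contains a discarded particle. Summing over all windows,
\[
\mathbb E\,n_u\ge cKkb-\mathbb E\,n_d\ge(cK-C)kb .
\]
For large $K$ this contradicts \eqref{balance}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFS} Y. Au Yeung, G. Friesecke, B. Schmidt, Minimizing atomic configurations of short range pair potentials in two dimensions: crystallization in the Wulff shape, \emph{Calc. Var. Partial Differential Equations} 44 (2012).
\bibitem{Blanc} X. Blanc, Lower bound for the interatomic distance in Lennard-Jones clusters, \emph{Comput. Optim. Appl.} 29 (2004).
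\bibitem{BL} X. Blanc, M. Lewin, The crystallization conjecture: a review, \emph{EMS Surv. Math. Sci.} 2 (2015); arXiv:1504.01153.
\bibitem{BS} F. Brock, A. Yu. Solynin, An approach to symmetrization via polarization, \emph{Trans. Amer. Math. Soc.} 352 (2000).
\bibitem{CCP} J. A. Ca\~nizo, J. A. Carrillo, F. S. Patacchini, Existence of compactly supported global minimisers for the interaction energy, \emph{Arch. Ration. Mech. Anal.} 217 (2015); arXiv:1405.5428.
\bibitem{CP} J. A. Ca\~nizo, F. S. Patacchini, Discrete minimisers are close to continuum minimisers for the interaction energy, \emph{Calc. Var. Partial Differential Equations} 57 (2018); arXiv:1612.09233.
\bibitem{CKL} M. Cicalese, L. Kreutz, G. P. Leonardi, Emergence of Wulff-crystals from atomistic systems on the FCC and HCP lattices, \emph{Comm. Math. Phys.} 402 (2023).
\bibitem{FT} L. Flatley, F. Theil, Face-centered cubic crystallization of atomistic configurations, \emph{Arch. Ration. Mech. Anal.} 218 (2015).
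\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity I, \emph{Comm. Math. Phys.} 62 (1978).
\bibitem{GR} C. S. Gardner, C. Radin, The infinite-volume ground state of the Lennard-Jones potential, \emph{J. Stat. Phys.} 20 (1979).
\bibitem{HS} D. P. Hardin, E. B. Saff, Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds, \emph{Adv. Math.} 193 (2005).
\bibitem{HR} R. C. Heitmann, C. Radin, The ground state for sticky disks, \emph{J. Stat. Phys.} 22 (1980).
\bibitem{JKM} S. Jansen, W. K\"onig, B. Metzger, Large deviations for cluster size distributions in a continuous classical many-body system, \emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{KP} A. Kubin, M. Ponsiglione, Attractive Riesz potentials acting on hard spheres, \emph{Nonlinearity} 34 (2021).
\bibitem{LMP} J. L. Lebowitz, A. Mazel, E. Presutti, Liquid-vapor phase transitions for systems with finite-range interactions, \emph{J. Stat. Phys.} 94 (1999).
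\bibitem{LP} J. L. Lebowitz, O. Penrose, Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition, \emph{J. Math. Phys.} 7 (1966).
\bibitem{Lec} G. Lecomte, A certified refinement and asymptotic analysis of the Kuznetsov-Sahinidis diameter bound for Lennard-Jones clusters, arXiv:2607.09555 (2026).
\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{Theil} F. Theil, A proof of crystallization in two dimensions, \emph{Comm. Math. Phys.} 262 (2006).
\bibitem{Tri} H. Triebel, \emph{Bases in Function Spaces, Sampling, Discrepancy, Numerical Integration}, European Mathematical Society, 2010.
\bibitem{Xue} G. L. Xue, Minimum inter-particle distance at global minimizers of Lennard-Jones clusters, \emph{J. Global Optim.} 11 (1997).
\bibitem{Zah} M. Zahradn\'ik, An alternate version of Pirogov--Sinai theory, \emph{Comm. Math. Phys.} 93 (1984).
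\end{thebibliography}
\end{document}
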